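\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Abs}{\mathsf{Abs}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{A converse to Sobczyk's theorem in Cohen models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, after at least $\aleph_2$ Cohen reals are added to a model of CH, the space $c_0$ has a nontrivial twisted sum with every nonseparable Banach space not containing $\ell_1(\omega_1)$ and with every nonseparable $C^*$-algebra. In particular, the conjecture of Cabello, Castillo, Kalton and Yost is consistent with an arbitrarily large continuum. In the same models we characterize the Banach spaces of density $\omega_1$ whose twisted sums with $c_0$ are all trivial. The statement about $\ell_1(\omega_1)$ is shown to fail under $V=L$, and the analogue of the conjecture for $L_1$-preduals is refuted in ZFC.
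\end{abstract}

\maketitle

\section{Introduction}

This article has three aims. In Section~\ref{sec:cancel} we introduce a property of a Banach space $X$, called local cancellation, which is expressed in terms of finite-dimensional subspaces and guarantees that all twisted sums of $c_0$ and $X$ are trivial. In Section~\ref{sec:matrices} we establish a combinatorial principle that holds after adding Cohen reals. In Section~\ref{sec:mainresults} these tools yield a converse to Sobczyk's theorem. Namely, if at least $\aleph_2$ Cohen reals are added to a model of the continuum hypothesis (CH), then in the extension:
\begin{itemize}
\item[(a)] $c_0$ has a nontrivial twisted sum with every nonseparable Banach space that does not contain $\ell_1(\omega_1)$;
\item[(b)] $c_0$ has a nontrivial twisted sum with every nonseparable $C^*$-algebra, and with $C(K)$ for every nonmetrizable compact Hausdorff space $K$;
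\item[(c)] if $X$ has density $\omega_1$, then all twisted sums of $c_0$ and $X$ are trivial if and only if $X$ has local cancellation.
\end{itemize}
No bound on the density is assumed in (a) and (b).

Here a {\em twisted sum of $Y$ and $X$\/} is an exact sequence $0\to Y\to Z\to X\to0$ of Banach spaces, and $\Ext(X,Y)=0$ means that all such sequences are {\em trivial}, that is, split. Sobczyk's theorem \cite{Sob} says that $\Ext(X,c_0)=0$ for separable $X$. The spaces $\ell_1(\Gamma)$ show that the converse needs some restriction, and the conjecture of Cabello, Castillo, Kalton and Yost \cite{CCKY} is that it holds for $X=C(K)$. Under Martin's Axiom (MA) and the negation of CH, Marciszewski and Plebanek \cite{MP} obtained counterexamples by means of their local extension property. Correa and Tausk \cite{CT} showed that every separable $K$ of finite height and uncountable weight less than $\mathfrak c$ is then a counterexample.

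In the positive direction, Avil\'es, Marciszewski and Plebanek \cite{AMP} proved the conjecture under CH. As far as we know, it was not known to hold in any model where CH fails. For a general nonseparable Banach space $X$, it is shown in \cite[Section~4]{AMP} that $\Ext(X,c_0)\ne0$ if the dual ball is weak$^*$ monolithic, and also if $X$ has density $\omega_1$ and either does not embed in $\ell_\infty$ or satisfies $\vert X^*\vert<2^{\omega_1}$. Statements (a) and (c) replace such sufficient conditions with information about the geometry of $X$.

Two constructions show the limits of these results. First, in ZFC there are isometric $L_1$-preduals $X$ of every density with $\Ext(X,c_0)=0$ (Theorem~\ref{thm:predual}). Hence (b) does not extend to $L_1$-preduals, and in (a) it is not enough to exclude complemented copies of $\ell_1(\omega_1)$. Second, (a) and (c) are false under $V=L$ (Theorem~\ref{thm:diamond}), so they cannot be deduced from CH. This contrasts with Whitehead's problem for abelian groups, where $V=L$ rules out the exotic examples that MA provides \cite{Shelah}.

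The local extension property concerns common extensions of two compatible measures. The dual form of local cancellation asks for approximate common extensions of any finite number of compatible functionals, with a bound that does not depend on their number. We obtain such extensions by lifting a generic operator into $\ell_\infty/c_0$. The idea of using Cohen reals has a counterpart for abelian groups: adding enough of them makes a nonfree group non-Whitehead (see \cite{BLS}). To reach arbitrary densities in (a) and (b), we use the known fact that compact spaces with a small diagonal are metrizable in the models considered \cite{JSS,DH}. We leave open whether (a) is consistent with CH, and whether (c) can hold for all densities.

\section{Local cancellation}
\label{sec:cancel}

All results of this section are proved in ZFC. Normed spaces are real, $B_X$ is the closed unit ball of $X$, and ``almost all'' means ``all but finitely many''. Given a proper filter $\mathfrak F$ on a set $\Lambda$, we denote by $c_0(\mathfrak F)$ the space of those $f\in\ell_\infty(\Lambda)$ with $\lim_{\mathfrak F}f=0$, and by $\pi$ the quotient map onto $\ell_\infty(\Lambda)/c_0(\mathfrak F)$. Thus $\Vert\pi(f)\Vert=\limsup_{\mathfrak F}\vert f\vert$. The cofinite filter on $\omega$ gives the space $c_0$.

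A {\em linear lifting\/} of a bounded operator $T:X\to\ell_\infty(\Lambda)/c_0(\mathfrak F)$ is a family $(t_\lambda)_{\lambda\in\Lambda}$ of linear functionals on $X$ such that, for each $x\in X$, the family $(t_\lambda(x))_\lambda$ is bounded and represents $T(x)$. Using a Hamel basis, one sees that linear liftings always exist. We speak of a {\em lifting\/} if moreover $\sup_\lambda\Vert t_\lambda\Vert<\infty$. For every linear lifting and every finite-dimensional $E\subset X$ we have:
\begin{equation}\label{eq:limsup}
\limsup\nolimits_{\mathfrak F}\Vert t_\lambda\vert_E\Vert\le\Vert T\Vert.
\end{equation}
Indeed, $(1-\varepsilon)\Vert t_\lambda\vert_E\Vert$ is at most the maximum of $\vert t_\lambda\vert$ on a fixed finite $\varepsilon$-net of the unit sphere of $E$.

Since $\ell_\infty(\Lambda)$ is injective, $\Ext\big(X,c_0(\mathfrak F)\big)=0$ if and only if every bounded operator $T$ as above has a lifting (see \cite{CC}, or \cite[Theorem~3.1]{AMP} for $c_0$). If $\Ext(X,c_0)=0$, the open mapping theorem then provides $r>0$ such that every contraction $X\to\ell_\infty/c_0$ has a lifting in $rB_{X^*}$. We call such an $r$ a {\em lifting constant\/} for $X$.

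\begin{defin}
A Banach space $X$ has {\em local cancellation\/} if there are $r>0$ and finite-dimensional subspaces $E_x\ni x$, for $x\in B_X$, with the following property: for all $x_1,\ldots,x_k\in B_X$ and $a_1,\ldots,a_k\in\R$, there exist $z_i\in E_{x_i}$ such that:
\begin{equation}\label{eq:cancel}
\sum_iz_i=\sum_ia_ix_i\quad\text{and}\quad\sum_i\Vert z_i\Vert\le r\Big\Vert\sum_ia_ix_i\Big\Vert+\frac12\sum_i\vert a_i\vert.
\end{equation}
\end{defin}

We will verify this property through the following dual criterion.

\begin{lem}\label{lem:dual}
Let $D$ be dense in $B_X$, let $r>0$, and let $E_x\ni x$ be a finite-dimensional subspace for each $x\in D$. Assume that, for all $x_1,\ldots,x_k\in D$, every linear functional $t$ on $E_{x_1}+\cdots+E_{x_k}$ with $\max_i\Vert t\vert_{E_{x_i}}\Vert<1$ satisfies:
\begin{equation}\label{eq:dual}
\Big\vert t\Big(\sum_ia_ix_i\Big)\Big\vert\le r\Big\Vert\sum_ia_ix_i\Big\Vert+\frac14\sum_i\vert a_i\vert,\quad a_1,\ldots,a_k\in\R.
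\end{equation}
Then $X$ has local cancellation.
\end{lem}
\begin{proof}
The functionals $t$ in the statement form the open dual unit ball of the norm:
\[z\longmapsto\min\big\{\textstyle\sum_i\Vert z_i\Vert:z_i\in E_{x_i},\ \sum_iz_i=z\big\}.\]
Hence \eqref{eq:cancel} holds for elements of $D$, with $\frac14$ in place of $\frac12$. For $x\in B_X$, pick $x'\in D$ with $\Vert x-x'\Vert\le\frac1{4(r+1)}$ and assign to $x$ the space $E_{x'}+\R x$. If the vectors $z_i'$ decompose $\sum_ia_ix_i'$ as above, then the vectors $z_i=z_i'+a_i(x_i-x_i')$ satisfy \eqref{eq:cancel}.
\end{proof}

For example, a separable space has local cancellation: take $D=\{d_n:n\in\omega\}$ and let $E_{d_n}$ be the span of $d_0,\ldots,d_n$. So does $\ell_1(\Gamma)$: take for $D$ the finitely supported vectors of the ball and set $E_x=\ell_1(\supp x)$.

\begin{teo}\label{thm:filters}
A Banach space $X$ has local cancellation if and only if $\Ext\big(X,c_0(\mathfrak F)\big)=0$ for every proper filter $\mathfrak F$ on every set.
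\end{teo}
\begin{proof}
Assume that $r$ and $(E_x)_{x\in B_X}$ witness local cancellation. Let $(t_\lambda)_\lambda$ be a linear lifting of an operator $T:X\to\ell_\infty(\Lambda)/c_0(\mathfrak F)$ with $\Vert T\Vert<1$, and set:
\[D_\lambda=\big\{x\in B_X:\Vert t_\lambda\vert_{E_x}\Vert\le1\big\}.\]
Endow $X\oplus\ell_1(D_\lambda)$ with the norm $r\Vert z\Vert+\frac12\Vert a\Vert_1$. By \eqref{eq:cancel}, the functional:
\[\big(\textstyle\sum_xa_xx,\,a\big)\longmapsto t_\lambda\big(\sum_xa_xx\big),\]
defined for finitely supported $a$, has norm at most $1$. A Hahn--Banach extension of it yields $\varphi_\lambda\in rB_{X^*}$ with $\vert t_\lambda(x)-\varphi_\lambda(x)\vert\le\frac12$ for all $x\in D_\lambda$. By \eqref{eq:limsup}, the set $\{\lambda:x\in D_\lambda\}$ is in $\mathfrak F$ for every $x\in B_X$. So the operator $S(x)=(\varphi_\lambda(x))_\lambda$ satisfies $\Vert S\Vert\le r$ and $\Vert T-\pi S\Vert\le\frac12$. Repeating the argument with $\frac32(T-\pi S)$ in place of $T$, and so on, we obtain a lifting of $T$ as the sum of a geometrically convergent series.

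Conversely, let $\Lambda$ be the set of all linear functionals on $X$, bounded or not. Let $\mathfrak F$ be the filter with basis $U_E=\{t\in\Lambda:\Vert t\vert_E\Vert\le1\}$, where $E$ runs over the finite-dimensional subspaces. Put $f_x(t)=t(x)$ if $\vert t(x)\vert\le\Vert x\Vert$ and $f_x(t)=0$ otherwise. As $f_x(t)=t(x)$ for $x\in E$ and $t\in U_E$, the map $x\mapsto\pi(f_x)$ is a linear contraction. Let $(\varphi_t)_{t\in\Lambda}$ be a lifting of it, bounded by $r$. For each $x\in B_X$ there is $E_x\ni x$ such that $\vert\varphi_t(x)-t(x)\vert\le\frac14$ for all $t\in U_{E_x}$. Any functional as in Lemma~\ref{lem:dual} extends to an element of $\bigcap_iU_{E_{x_i}}$, and therefore satisfies \eqref{eq:dual}.
\end{proof}

\begin{prop}\label{prop:cancell1}
A nonseparable Banach space $X$ with local cancellation contains $\ell_1(\omega_1)$.
\end{prop}
\begin{proof}
After enlarging the spaces $E_x$, we may assume that each is spanned by a finite subset of a fixed Hamel basis. For $\alpha<\omega_1$, choose $x_\alpha\in B_X$ at distance at least $\frac34$ from the span of $\bigcup_{\beta<\alpha}E_{x_\beta}$. Take an uncountable $S\subset\omega_1$ on which the finite sets spanning $E_{x_\alpha}$ form a $\Delta$-system, and let $E$ be the span of the root. Removing the least element of $S$, we have that each $x_\alpha$ with $\alpha\in S$ is at distance at least $\frac34$ from $E$. If the vectors $z_\alpha$ decompose a finite sum $\sum_{\alpha\in S}a_\alpha x_\alpha$ as in \eqref{eq:cancel}, then $a_\alpha x_\alpha-z_\alpha\in E$, so that $\Vert z_\alpha\Vert\ge\frac34\vert a_\alpha\vert$. Hence $\sum\vert a_\alpha\vert\le4r\Vert\sum a_\alpha x_\alpha\Vert$.
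\end{proof}

\subsection{Preduals of $L_1$ with local cancellation}

The space below is built by iterated push-outs, a standard method (see \cite{ACCGM}). The point is that, when only finite-dimensional polyhedral spaces are attached, liftings can be extended without increasing their norm.

\begin{teo}\label{thm:predual}
For every infinite cardinal $\kappa$ there is a Banach space $X$ of density $\kappa$ with local cancellation such that $X^*$ is isometric to a space $L_1(\mu)$. In particular, $\Ext(X,c_0)=0$.
\end{teo}
\begin{proof}
Call a normed space {\em polyhedral\/} if each of its finite-dimensional subspaces has a polytope as its unit ball, or equivalently embeds isometrically in some $\ell_\infty^m$. Given a polyhedral $Y$, a finite-dimensional $E\subset Y$ and an isometric embedding $j:E\to\ell_\infty^m$, consider the push-out:
\[Y'=(Y\oplus_1\ell_\infty^m)/\Delta,\qquad\Delta=\big\{(e,-j(e)):e\in E\big\}.\]
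It contains isometric copies of $Y$ and $\ell_\infty^m$, glued along $E$. Two functionals of norm at most $1$, on $Y$ and on $\ell_\infty^m$, that agree on $E$ define a functional of norm at most $1$ on $Y'$. Moreover $Y'$ is polyhedral, being the directed union of the polyhedral spaces $(G\oplus_1\ell_\infty^m)/\Delta$ with $G$ finite-dimensional and $E\subset G\subset Y$.

Start with the space $Y_0$ of finitely supported vectors of $\ell_1(\kappa)$. Enumerate in type $\kappa$ the spans $E$ of the finite subsets of a Hamel basis, and perform one push-out for each of them in turn, taking unions at limit stages. The result is polyhedral and has algebraic dimension $\kappa$. Repeat the whole procedure $\omega$ times. We get a continuous well-ordered chain of push-outs whose union has the property that each finite-dimensional subspace lies in an isometric copy of some $\ell_\infty^m$. The completion $X$ of such a space is an isometric $L_1$-predual \cite{LL}, and its density is $\kappa$.

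By Theorem~\ref{thm:filters}, it remains to lift a contraction $T:X\to\ell_\infty(\Lambda)/c_0(\mathfrak F)$. We construct functionals $\varphi_\lambda$ of norm at most $1$ by recursion along the chain. On $Y_0$, choose representatives of norm at most $1$ for the images of the unit vectors. At limit stages take unions.

For the step from $Y$ to $Y'$ we use Hoffman's theorem \cite{Hoffman}: for each real matrix $M$ there is $C>0$ such that, whenever the set $\{g:Mg\le b\}$ is nonempty, the distance from any $f$ to this set is at most $C\Vert(Mf-b)^+\Vert$. For $g\in(\ell_\infty^m)^*$, the conditions $\Vert g\Vert\le1$ and $g\vert_E=\varphi_\lambda\vert_E$ form such a system. Its matrix does not depend on $\lambda$, and it is solvable by the Hahn--Banach theorem. Thus, if $(f_\lambda)_\lambda$ is a linear lifting of $T\vert_{\ell_\infty^m}$, there are solutions $g_\lambda$ and a constant $C'$ with:
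\[\Vert g_\lambda-f_\lambda\Vert\le C'\big[(\Vert f_\lambda\Vert-1)^++\Vert f_\lambda\vert_E-\varphi_\lambda\vert_E\Vert\big].\]
The right-hand side tends to zero along $\mathfrak F$, by \eqref{eq:limsup} applied to $T\vert_{\ell_\infty^m}$ and to the zero operator on $E$. So $(g_\lambda)_\lambda$ also lifts $T\vert_{\ell_\infty^m}$, and gluing $\varphi_\lambda$ with $g_\lambda$ completes the step.
\end{proof}

These spaces contain no complemented copy of $\ell_1$, since $L_1(\mu)$ does not contain $\ell_\infty$.

\section{Systems of rows and generic matrices}
\label{sec:matrices}

The converse part of Theorem~\ref{thm:filters} used a filter tailored to $X$. In this section we show that, in Cohen extensions, sequences can do the work of such a filter when only $\omega_1$ coordinates are involved.

\begin{defin}
Let $(L_\alpha)_{\alpha<\omega_1}$ be a family of nonempty countable sets. A {\em row\/} is a function $\tau$ defined on a finite subset of $\omega_1$, with $\tau(\alpha)\in L_\alpha$ for all $\alpha\in\dom\tau$. A {\em system\/} is a nonempty set $R$ of rows, closed under restrictions, such that each $\tau\in R$ has an extension in $R$ to any finite subset of $\omega_1$ containing $\dom\tau$. A {\em matrix\/} is a sequence $(g_n)_{n\in\omega}$ in $\prod_{\alpha<\omega_1}L_\alpha$. It {\em approaches\/} $R$ if, for every finite $F\subset\omega_1$, we have $g_n\vert_F\in R$ for almost all $n$.
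\end{defin}

\begin{defin}
Let $R$ be a system and $A$ be a set of rows. Below, $s$ ranges over the nonempty finite subsets of $\omega_1$.
\begin{itemize}
\item $A$ {\em absorbs $R$ sequentially\/} if, for every matrix $(g_n)_n$ approaching $R$, there is $N:\omega_1\to\omega$ such that $g_n\vert_s\in A$ whenever $n\ge\max_{\alpha\in s}N(\alpha)$.
\item $A$ {\em absorbs $R$ locally\/} if there are finite sets $F_\alpha\subset\omega_1$ with $\alpha\in F_\alpha$, for $\alpha<\omega_1$, such that $\tau\vert_s\in A$ whenever $\tau$ is a row with domain $\bigcup_{\alpha\in s}F_\alpha$ and $\tau\vert_{F_\alpha}\in R$ for all $\alpha\in s$.
\end{itemize}
The {\em absorption principle\/} $\Abs$ states that, for all $(L_\alpha)_{\alpha<\omega_1}$, $R$ and $A$, sequential absorption implies local absorption.
\end{defin}

We denote by $\Fn(I,2)$ the poset of finite partial functions from $I$ to $2$, which adds $\vert I\vert$ Cohen reals. We need the following special case of the characterization of Cohen algebras due to Koppelberg and to Balcar, Jech and Zapletal (\cite{BJZ}; see also \cite[Chapter~30]{Jech}).

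\begin{prop}\label{prop:cohen}
Assume that a poset is the union of a continuous increasing $\omega_1$-chain of countable complete subposets, and that no countable set is dense below any of its conditions. Then its boolean completion is isomorphic to that of $\Fn(\omega_1,2)$.
\end{prop}

To a system $R$ we associate a poset $\mathbb P_R$. A condition $p$ consists of a finite set $F_p\subset\omega_1$, a number $m_p\in\omega$ and arbitrary rows $p_n$ with domain $F_p$, for $n<m_p$. We set $q\le p$ if $F_q\supset F_p$, $m_q\ge m_p$ and:
\[q_n\vert_{F_p}=p_n\ \text{ for $n<m_p$},\qquad q_n\vert_{F_p}\in R\ \text{ for $m_p\le n<m_q$}.\]

\begin{lem}\label{lem:product}
If $\kappa$ is uncountable, then $\mathbb P_R\times\Fn(\kappa,2)$ and $\Fn(\kappa,2)$ have isomorphic boolean completions.
\end{lem}
\begin{proof}
For $\delta<\omega_1$, let $\mathbb P_\delta$ be the countable set of conditions with $F_p\subset\delta$. Let $p\vert\delta$ be obtained from $p$ by restricting its rows to $F_p\cap\delta$. The map $p\mapsto p\vert\delta$ is an order preserving retraction onto $\mathbb P_\delta$, so conditions that are incompatible in $\mathbb P_\delta$ remain so in $\mathbb P_R$.

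Suppose that $q\in\mathbb P_\delta$ and $q\le p\vert\delta$. Extend the rows of $q$ to $F_q\cup F_p$ as follows. For $n<m_p$, use the values of $p_n$. For $m_p\le n<m_q$, use the values of an element of $R$ with domain $F_p$ that extends $q_n\vert_{F_p\cap\delta}\in R$. The resulting condition is below both $p$ and $q$. Thus $\mathbb P_\delta$ is a complete subposet.

Proposition~\ref{prop:cohen} now applies to $\mathbb P_R\times\Fn(\omega_1,2)$ and the chain $\mathbb P_\delta\times\Fn(\delta,2)$. Multiplying by $\Fn(\kappa,2)$ gives the conclusion.
\end{proof}

\begin{teo}\label{thm:abs}
If $\kappa\ge\omega_2$ is a cardinal and $G$ is $\Fn(\kappa,2)$-generic over a model $V$ of ZFC, then $\Abs$ holds in $V[G]$.
\end{teo}
\begin{proof}
In $V[G]$, let $A$ absorb $R$ sequentially. We may assume that each $L_\alpha$ is a subset of $\omega$, so that $(L_\alpha)_\alpha$, $R$ and $A$ are coded by a subset of $\omega_1$. By the countable chain condition, they belong to $W=V[G\cap\Fn(I,2)]$ for some $I\in V$ of size $\omega_1$, and $V[G]$ is an extension of $W$ by $\kappa$ Cohen reals. Lemma~\ref{lem:product}, applied in $W$, shows that $V[G]=W[H\times H']$, where $H\times H'$ is $\mathbb P_R\times\Fn(\kappa,2)$-generic over $W$.

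Any condition can be extended so as to enlarge $F_p$ and $m_p$ at will. Hence the rows of the conditions in $H$ combine into a matrix $(g_n)_n$, and:
\begin{equation}\label{eq:promise}
g_n\vert_{F_p}\in R,\quad\text{for all $p\in H$ and $n\ge m_p$}.
\end{equation}
In particular this matrix approaches $R$. Let $N\in V[G]$ be a function given by sequential absorption. Fix a name $\dot N\in W$ for it, and let $\dot g_n$ be the canonical name for $g_n$. Working in $V[G]$, choose for each $\alpha<\omega_1$ a condition $(p^\alpha,c^\alpha)\in H\times H'$ such that $\alpha\in F_{p^\alpha}$ and which forces, over $W$, that:
\begin{itemize}
\item $\dot g_n\vert_s\in\check A$ whenever $n\ge\max_{\beta\in s}\dot N(\beta)$;
\item $\dot N(\alpha)\le m_{p^\alpha}$.
\end{itemize}
We claim that the sets $F_\alpha=F_{p^\alpha}$ witness local absorption.

Let $s$ be nonempty and finite, and let $\tau$ be a row with domain $F=\bigcup_{\alpha\in s}F_\alpha$ such that $\tau\vert_{F_\alpha}\in R$ for $\alpha\in s$. Put $m=\max_{\alpha\in s}m_{p^\alpha}$ and define $p\in\mathbb P_R$ by:
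\[F_p=F,\qquad m_p=m+1,\qquad p_n=g_n\vert_F\ \text{ for $n<m$},\qquad p_m=\tau.\]
By \eqref{eq:promise} and the assumption on $\tau$, we have $p\le p^\alpha$ for all $\alpha\in s$. Also, $c=\bigcup_{\alpha\in s}c^\alpha$ is a condition, since all the $c^\alpha$ are in $H'$. Therefore $(p,c)$ forces both $\dot g_m\vert_s\in\check A$ and $\dot g_m\vert_s=\tau\vert_s$. As $\tau\vert_s$ and $A$ belong to $W$, it follows that $\tau\vert_s\in A$.
\end{proof}

\section{Main results}
\label{sec:mainresults}

We can now prove the results announced in the introduction. A $C^*$-algebra is regarded below as a real Banach space.

\begin{teo}\label{thm:main}
Add $\kappa\ge\omega_2$ Cohen reals to a model of CH. In the extension, the following hold for every Banach space $X$.
\begin{itemize}
\item[(a)] If $\Ext(X,c_0)=0$, then $X$ is separable or contains an isomorphic copy of $\ell_1(\omega_1)$.
\item[(b)] If $X$ is a $C^*$-algebra, then $\Ext(X,c_0)=0$ if and only if $X$ is separable.
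\item[(c)] If $X$ has density $\omega_1$, then $\Ext(X,c_0)=0$ if and only if $X$ has local cancellation.
\end{itemize}
\end{teo}

\begin{cor}
It is consistent with an arbitrarily large continuum that $\Ext\big(C(K),c_0\big)\ne0$ for every nonmetrizable compact Hausdorff space $K$. This statement is therefore independent of ZFC together with the negation of CH.
\end{cor}
\begin{proof}
Apply (b) to the algebra of complex continuous functions on $K$, which is isomorphic to $C(K)\oplus C(K)$ as a real Banach space. The consistency of the negation is proved in \cite{MP}.
\end{proof}

The scattered compacta of weight $\omega_1$ considered in \cite{MP,CT}, together with Proposition~\ref{prop:cancell1}, show that all three items of Theorem~\ref{thm:main} fail under MA and the negation of CH. By the same proposition and the next theorem, (a) and (c) fail under $V=L$ as well.

\begin{teo}\label{thm:diamond}
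Assume $\diamondsuit^+$. There is a Banach space $X$ of density $\omega_1$ that does not contain $\ell_1(\omega_1)$ and satisfies $\Ext(X,c_0)=0$.
\end{teo}

\subsection{Consequences of the absorption principle}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
One implication is contained in Theorem~\ref{thm:filters}. For the other, let $r$ be a lifting constant for $X$. Choose a linearly independent family $(x_\alpha)_{\alpha<\omega_1}$ that is dense in $B_X$. This is done by recursion, since no nonempty relatively open subset of $B_X$ lies in a separable subspace. We identify a real function $g$ on a subset of $\omega_1$ with the linear functional $x_\alpha\mapsto g(\alpha)$ on the span of $\{x_\alpha:\alpha\in\dom g\}$.

Put $L_\alpha=\Q$ and let $R$ be the set of rows of norm less than $1$. This is a system: to extend a row, apply the Hahn--Banach theorem and perturb the new values. Let $A$ be the set of rows $\tau$ for which there is $\varphi\in rB_{X^*}$ with $\vert\varphi(x_\alpha)-\tau(\alpha)\vert\le\frac14$ for all $\alpha\in\dom\tau$.

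If $(g_n)_n$ approaches $R$, then $\limsup_n\vert g_n(x)\vert\le\Vert x\Vert$ on the span of the $x_\alpha$. So $x\mapsto\pi\big((g_n(x))_n\big)$ extends to a contraction $X\to\ell_\infty/c_0$, which has a lifting $(\varphi_n)_n$ in $rB_{X^*}$. Choosing $N(\alpha)$ so that $\vert\varphi_n(x_\alpha)-g_n(\alpha)\vert\le\frac14$ for $n\ge N(\alpha)$, we see that $A$ absorbs $R$ sequentially.

By Theorem~\ref{thm:abs}, there are sets $F_\alpha$ witnessing local absorption. Let $E_{x_\alpha}$ be the span of $\{x_\beta:\beta\in F_\alpha\}$. By the definition of $A$, inequality \eqref{eq:dual} holds for the functionals $t$ of Lemma~\ref{lem:dual} that take rational values on the vectors $x_\beta$. By approximation it holds for all of them, and the lemma applies.
\end{proof}

When $X$ is large, an operator into $\ell_\infty/c_0$ defined on a subspace of density $\omega_1$ need not extend to $X$. The following notion allows us to define operators on all of $X$ from a matrix with only $\omega_1$ columns.

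\begin{defin}
A family $(\mu_\alpha)_{\alpha<\omega_1}$ in $X^*$ is {\em point-countable\/} if the set $\{\alpha:\mu_\alpha(x)\ne0\}$ is countable for every $x\in X$.
\end{defin}

The link between such families and small diagonals that is used in the next proof appears in \cite{GK}.

\begin{lem}\label{lem:pointcountable}
In the models of Theorem~\ref{thm:main}, every nonseparable Banach space $X$ admits a point-countable family of functionals of norm one.
\end{lem}
\begin{proof}
In these models, every compact Hausdorff space with a small diagonal is metrizable \cite{JSS,DH}. That is, if $K$ is compact Hausdorff and nonmetrizable, then there is an $\omega_1$-sequence in $K^2$, off the diagonal, such that every neighborhood of the diagonal contains a tail of it. Let $(\varphi_\alpha,\psi_\alpha)_{\alpha<\omega_1}$ be such a sequence for $B_{X^*}$ with the weak$^*$ topology. Given $x\in X$, the sets $\{(\varphi,\psi):\vert\varphi(x)-\psi(x)\vert<\frac1n\}$ are neighborhoods of the diagonal, so $\varphi_\alpha(x)=\psi_\alpha(x)$ on a tail. It remains to normalize the functionals $\varphi_\alpha-\psi_\alpha$.
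\end{proof}

In the next result it is essential that the constant does not depend on $k$.

\begin{prop}\label{prop:key}
Assume $\Abs$. Let $X$ be a Banach space with $\Ext(X,c_0)=0$ and lifting constant $r$. For $j=1,\ldots,k$, let $(\mu^j_\alpha)_{\alpha<\omega_1}$ be a point-countable family in $B_{X^*}$ and let $x^j_\alpha\in B_X$ satisfy $\mu^j_\alpha(x^j_\alpha)\ge\frac12$. Then there is an uncountable $S\subset\omega_1$ such that:
\[\Big\Vert\sum_{\alpha\in s}a_\alpha x_\alpha^{j(\alpha)}\Big\Vert\ge\frac1{4r}\sum_{\alpha\in s}\vert a_\alpha\vert,\]
for all finite $s\subset S$, all maps $j:s\to\{1,\ldots,k\}$ and all real numbers $a_\alpha$.
\end{prop}
\begin{proof}
The space $X$ is the increasing union of the subspaces:
\[X_\alpha=\big\{x\in X:\mu^j_\beta(x)=0\text{ for all $\beta>\alpha$ and all $j$}\big\},\quad\alpha<\omega_1.\]
Passing to an uncountable set of indices and renumbering, we may assume that $x^j_\alpha\in X_\alpha$ for all $\alpha$ and $j$.

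A {\em label\/} is either the symbol $*$ or a triple $(\beta,\varepsilon,j)$ with $\beta<\omega_1$, $\varepsilon=\pm1$ and $1\le j\le k$. To each label $l$ we attach a functional $\mu_l$, by setting $\mu_*=0$ and $\mu_{(\beta,\varepsilon,j)}=\varepsilon\mu^j_\beta$. Let $L_\alpha$ consist of $*$ and of the triples with $\beta\le\alpha$. Put $[l]_\alpha=l$ if $l\in L_\alpha$ and $[l]_\alpha=*$ otherwise. Then:
\begin{equation}\label{eq:truncate}
\mu_l(x)=\mu_{[l]_\alpha}(x),\quad x\in X_\alpha.
\end{equation}
Let $R$ be the set of rows of the form $F\ni\alpha\mapsto[l]_\alpha$, with $F$ finite and $l$ a label. Clearly $R$ is a system. Let $A$ be the set of rows $\tau$ for which there is $\varphi\in rB_{X^*}$ with:
\begin{equation}\label{eq:close}
\big\vert\varphi(x^j_\alpha)-\mu_{\tau(\alpha)}(x^j_\alpha)\big\vert\le\tfrac14,\quad\alpha\in\dom\tau,\ j=1,\ldots,k.
\end{equation}

Suppose that $(g_n)_n$ approaches $R$. For $\alpha<\beta$, we have $g_n(\alpha)=[g_n(\beta)]_\alpha$ for almost all $n$. By \eqref{eq:truncate}, the formula:
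\[T(x)=\pi\big((\mu_{g_n(\alpha)}(x))_n\big),\quad x\in X_\alpha,\]
does not depend on $\alpha$, and so it defines a linear contraction $T:X\to\ell_\infty/c_0$. If $(\varphi_n)_n$ is a lifting of $T$ in $rB_{X^*}$, then $\varphi_n(x^j_\alpha)-\mu_{g_n(\alpha)}(x^j_\alpha)\to0$ for all $\alpha$ and $j$. Thus $A$ absorbs $R$ sequentially, and hence locally. Let the sets $F_\alpha$ witness this.

Choose an uncountable $S$ such that $(F_\alpha)_{\alpha\in S}$ is a $\Delta$-system whose root lies below $\min S$. Given $s\ne\emptyset$, $j$ and $a_\alpha$ as in the statement, pick signs $\varepsilon_\alpha$ with $\varepsilon_\alpha a_\alpha=\vert a_\alpha\vert$ and set:
\[\tau(\beta)=\big[(\alpha,\varepsilon_\alpha,j(\alpha))\big]_\beta,\quad\alpha\in s,\ \beta\in F_\alpha.\]
This is well defined, since all these formulas give $*$ on the root. Each $\tau\vert_{F_\alpha}$ is in $R$, so $\tau\vert_s\in A$. Since $\tau(\alpha)=(\alpha,\varepsilon_\alpha,j(\alpha))$, the corresponding functional $\varphi$ in \eqref{eq:close} satisfies $\varepsilon_\alpha\varphi(x_\alpha^{j(\alpha)})\ge\frac14$ for all $\alpha\in s$. Evaluating $\varphi$ at $\sum_\alpha a_\alpha x_\alpha^{j(\alpha)}$ concludes the proof.
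\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Combine Theorem~\ref{thm:abs}, Lemma~\ref{lem:pointcountable} and Proposition~\ref{prop:key} with $k=1$.
\end{proof}

For $C^*$-algebras we need one more lemma, which holds in ZFC.

\begin{lem}\label{lem:cstar}
If a $C^*$-algebra $\mathfrak A$ contains $\ell_1(\omega_1)$, then for every $k$ there are positive contractions $h_1,\ldots,h_k\in\mathfrak A$ such that $h_ih_j=0$ for $i\ne j$ and each $h_j\mathfrak A$ is nonseparable.
\end{lem}
\begin{proof}
The set $\mathfrak I=\{a\in\mathfrak A:a\mathfrak A\text{ is separable}\}$ is a closed two-sided ideal, and hence it is self-adjoint. We claim that $\mathfrak I$ has infinite codimension.

Otherwise, suitable disjoint blocks of the given copy of the basis of $\ell_1(\omega_1)$ lie in $\mathfrak I$. So there are $\theta>0$ and unit vectors $(u_\alpha)_{\alpha<\omega_1}$ in $\mathfrak I$ with $\Vert\sum a_\alpha u_\alpha\Vert\ge\theta\sum\vert a_\alpha\vert$ for real $a_\alpha$. Fix $n$. Choose successively differences $y_1,\ldots,y_n$ of the form $u_\alpha-u_\beta$, using $2n$ distinct indices, so that $\Vert y_i^*y_j\Vert\le\frac1n$ for $i<j$. This is possible because the tuples $(y_1^*u_\alpha,\ldots,y_{j-1}^*u_\alpha)$, $\alpha<\omega_1$, lie in a separable space. Then:
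\[(2n\theta)^2\le\Big\Vert\sum_jy_j\Big\Vert^2=\Big\Vert\sum_{i,j}y_i^*y_j\Big\Vert\le5n,\]
which is false for large $n$. This proves the claim.

Being infinite-dimensional, the $C^*$-algebra $\mathfrak A/\mathfrak I$ has a self-adjoint element with infinite spectrum $\Sigma$. Lift it to a self-adjoint $b\in\mathfrak A$. Take disjointly supported continuous functions $f_j:\R\to[0,1]$, each vanishing at $0$ but not identically on $\Sigma$. The elements $h_j=f_j(b)$ are not in $\mathfrak I$ and are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Sobczyk's theorem, it suffices to derive a contradiction from the existence of a nonseparable $C^*$-algebra $\mathfrak A$ with $\Ext(\mathfrak A,c_0)=0$. Let $r$ be a lifting constant and fix $k>16r^2$. By (a), we can take $h_1,\ldots,h_k$ as in Lemma~\ref{lem:cstar}. Let $Y_j$ be the closure of $h_j\mathfrak A$. Lemma~\ref{lem:pointcountable} gives a point-countable family $(\nu^j_\alpha)_\alpha$ of norm one functionals on $Y_j$. Pick $x^j_\alpha\in B_{Y_j}$ with $\nu^j_\alpha(x^j_\alpha)\ge\frac12$.

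For $a\in\mathfrak A$ we have $h_j^{1/n}a\in Y_j$, and for $y\in Y_j$ we have $h_j^{1/n}y\to y$. So, fixing a free ultrafilter $\mathcal U$ on the positive integers, the formula:
\[\mu^j_\alpha(a)=\lim_{n\to\mathcal U}\nu^j_\alpha\big(h_j^{1/n}a\big)\]
defines an extension of $\nu^j_\alpha$ to $\mathfrak A$ of norm one. The family $(\mu^j_\alpha)_\alpha$ is point-countable, since for each $a$ only countably many elements of $Y_j$ are involved.

Apply Proposition~\ref{prop:key}, take distinct $\alpha_1,\ldots,\alpha_k\in S$ and put $y_j=x^j_{\alpha_j}$. Since $y_i^*y_j=0$ for $i\ne j$, we get:
\[\frac{k^2}{16r^2}\le\Big\Vert\sum_jy_j\Big\Vert^2=\Big\Vert\sum_jy_j^*y_j\Big\Vert\le k,\]
contrary to the choice of $k$.
\end{proof}

\subsection{A counterexample from $\diamondsuit^+$}

The rest of the section is devoted to Theorem~\ref{thm:diamond}. The principle $\diamondsuit^+$ predicts, at each countable stage, countably many partial liftings, and we define a norm just large enough for all of them to be continued. The norm is defined implicitly, as for Tsirelson's space, and it uses Todorcevic's function $\rho$. For earlier norms on $c_{00}(\omega_1)$ built from such functions, see \cite{ALT}.

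The subadditivity of $\rho$ (see \cite[Section~3.1]{Tod}) implies that the sets $F_n(\beta)=\{\alpha\le\beta:\rho(\alpha,\beta)\le n\}$, for $n\in\omega$ and $\beta<\omega_1$, have the following properties. Each $F_n(\beta)$ is finite, with maximum $\beta$. For fixed $\beta$ they increase with $n$, and their union is $[0,\beta]$. Finally:
\begin{equation}\label{eq:rho}
F_n(\beta)\cap[0,\alpha]=F_n(\alpha),\quad\text{whenever $\alpha\in F_n(\beta)$}.
\end{equation}
Let $\mathcal F$ consist of these sets and the empty set. By \eqref{eq:rho}, $\mathcal F$ is closed under initial segments and finite intersections. Moreover, each finite subset of $\omega_1$ is contained in a member of $\mathcal F$.

Functions defined on an ordinal $\delta\le\omega_1$ are extended by zero to $\omega_1$, and $c_{00}(\delta)$ is the space of finitely supported real functions on $\delta$. For $B\subset\omega_1$, we write $Bx$ for the product of $x$ and the characteristic function of $B$. A real function $\nu$ acts on $c_{00}(\omega_1)$ by $\nu(x)=\sum_\alpha\nu(\alpha)x(\alpha)$. We fix $w=\frac18$.

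Suppose that finite sets $\mathcal G(\eta,n)$ of functions $\eta\to[-1,1]$ are given for all $\eta<\delta$ and $n\in\omega$. We let $\Vert\cdot\Vert_\delta$ be the least norm on $c_{00}(\omega_1)$ such that:
\begin{itemize}
\item[(N1)] $\Vert x\Vert_\delta\ge\Vert x\Vert_\infty$;
\item[(N2)] $\Vert x\Vert_\delta\ge\Vert Fx\Vert_\delta$, for $F\in\mathcal F$;
\item[(N3)] $\Vert x\Vert_\delta\ge\vert\nu(x)\vert+w\Vert(F_n(\beta)\setminus\eta)x\Vert_\delta$, whenever $\eta<\delta$, $\eta\in F_n(\beta)$ and $\nu\in\mathcal G(\eta,n)$.
\end{itemize}
To see that it exists, start with $\Vert\cdot\Vert_\infty$ and repeatedly replace the current norm with the supremum of the right-hand sides of (N1)--(N3) computed from it. These iterates increase and are bounded by the $\ell_1$-norm. Their limit is the required norm.

For a function $\nu$ on $\delta$, let $\Vert\nu\Vert^*_\delta$ be its norm as a functional on $\big(c_{00}(\delta),\Vert\cdot\Vert_\delta\big)$. We call a family $\mathcal G(\eta,n)$, $\eta<\omega_1$, $n\in\omega$, {\em admissible\/} if:
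\begin{equation}\label{eq:admissible}
\Vert\nu\Vert^*_\eta\le1\quad\text{and}\quad\Vert F_n(\eta)\nu\Vert^*_\eta\le w,\quad\text{for all $\nu\in\mathcal G(\eta,n)$}.
\end{equation}
Fix for now any admissible family, and let $X$ be the completion of $c_{00}(\omega_1)$ under $\Vert\cdot\Vert=\Vert\cdot\Vert_{\omega_1}$. It has density $\omega_1$. By (N2), multiplication by an initial segment of $\omega_1$ is a contraction. Consequently $\Vert(F\setminus\eta)x\Vert\le2\Vert x\Vert$ for $F\in\mathcal F$ and $\eta<\omega_1$.

\begin{lem}\label{lem:formula}
If $x\in c_{00}(\delta)$, then $\Vert x\Vert=\Vert x\Vert_\delta$. This number is the supremum of $\Vert x\Vert_\infty$ and of the quantities:
\begin{equation}\label{eq:term}
\vert\nu(Fx)\vert+w\big\Vert\big((F\cap F_n(\beta))\setminus\eta\big)x\big\Vert,
\end{equation}
where $F\in\mathcal F$, $\eta<\delta$, $\eta\in F_n(\beta)$ and $\nu\in\mathcal G(\eta,n)$.
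\end{lem}
\begin{proof}
We show by induction on $\delta'\ge\delta$ that $\Vert\cdot\Vert_{\delta'}=\Vert\cdot\Vert_\delta$ on $c_{00}(\delta)$. Minimality gives $\Vert\cdot\Vert_\delta\le\Vert\cdot\Vert_{\delta'}$. On $c_{00}(\delta)$, the norm $\Vert\cdot\Vert_\delta$ also satisfies (N3) for $\delta\le\eta<\delta'$: the second summand vanishes, and $\vert\nu(x)\vert\le\Vert x\Vert_\eta=\Vert x\Vert_\delta$ by the inductive hypothesis. Since $c_{00}(\delta)$ is invariant under multiplication by sets, all the iterates that define $\Vert\cdot\Vert_{\delta'}$ are bounded by $\Vert\cdot\Vert_\delta$ on $c_{00}(\delta)$. This proves the first assertion.

Now form the supremum in the statement for all $x\in c_{00}(\omega_1)$, using $\Vert\cdot\Vert_\delta$ in \eqref{eq:term}. We obtain a norm that is at most $\Vert\cdot\Vert_\delta$. It satisfies (N1), it satisfies (N2) because $\mathcal F$ is closed under intersections, and it satisfies (N3), as one sees by taking $F\supset\supp x$. By minimality it equals $\Vert\cdot\Vert_\delta$.
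\end{proof}

In particular, for a function $\nu$ on $\delta$, the number $\Vert\nu\Vert^*_\delta$ is its norm as a functional on $X$. We write $z<y$ if every element of $\supp z$ is less than every element of $\supp y$. For finite $s\subset\omega_1$ and $z\in c_{00}(\omega_1)$, set:
\[p_s(z)=\sup\big\{\vert\nu(F_m(\alpha)z)\vert:\alpha\in s,\ m,n\in\omega,\ \eta\in F_n(\alpha),\ \nu\in\mathcal G(\eta,n)\big\},\]
with $\sup\emptyset=0$.

\begin{lem}\label{lem:estimate}
If $z,y\in c_{00}(\omega_1)$, $z<y$ and $s=\supp y$, then:
\[\Vert z+y\Vert\le\max\big\{\Vert z\Vert,\ \Vert y\Vert+p_s(z)+2w\Vert z\Vert\big\}.\]
\end{lem}
\begin{proof}
We use induction on the size of $s$, the case $s=\emptyset$ being trivial. Apply Lemma~\ref{lem:formula} to $x=z+y$ with $\delta=\max s+1$. The bound is clear for $\Vert x\Vert_\infty$. Consider a quantity \eqref{eq:term} with $\eta\le\max s$, and put $B=(F\cap F_n(\beta))\setminus\eta$.

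If $B\cap s=\emptyset$, this quantity does not change when $y$ is replaced with its restriction $y'$ to $\eta$, so it is at most $\Vert z+y'\Vert$. As $\supp y'$ is a proper subset of $s$ and $\Vert y'\Vert\le\Vert y\Vert$, the inductive hypothesis gives the bound.

Otherwise, pick $\alpha\in B\cap s$. By \eqref{eq:rho}, we have $\eta\in F_n(\alpha)$ and $F\cap[0,\alpha]=F_m(\alpha)$ for some $m$. Since $\nu$ is supported below $\eta\le\alpha$, it follows that $\vert\nu(Fz)\vert\le p_s(z)$. Now \eqref{eq:term} is a seminorm in $x$ whose value at $y$ is at most $\Vert y\Vert$ and whose value at $z$ is at most $p_s(z)+2w\Vert z\Vert$.
\end{proof}

\begin{lem}\label{lem:singular}
For each finite $s\subset\omega_1$ there is a bounded operator $U$ from $X$ into a Banach space with separable dual such that $p_s(z)\le w\Vert z\Vert+\Vert Uz\Vert$ for all $z\in c_{00}(\omega_1)$.
\end{lem}
\begin{proof}
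Let $I$ be the set of tuples $i=(\alpha,n,\eta,\nu)$ with $\alpha\in s$, $\eta\in F_n(\alpha)$ and $\nu\in\mathcal G(\eta,n)$. For each $n$ there are only finitely many such tuples. The functionals:
\[\psi_{i,m}(z)=\nu\big((F_m(\alpha)\setminus F_n(\alpha))z\big),\quad i\in I,\ m\in\omega,\]
have norm at most $2$. For $z\in c_{00}(\omega_1)$, the sequence $(\psi_{i,m}(z))_m$ is eventually constant. It vanishes identically when $F_n(\alpha)\supset[0,\alpha]\cap\supp z$, which is the case for almost all $i$. Hence $Uz=\big((\psi_{i,m}(z))_m\big)_{i\in I}$ extends to a bounded operator from $X$ into the $c_0$-sum of countably many copies of the space of convergent sequences, and this sum has separable dual.

Finally, $\nu$ is supported below $\eta$, so \eqref{eq:rho} and \eqref{eq:admissible} give:
\[\big\vert\nu(F_m(\alpha)z)-\psi_{i,m}(z)\big\vert=\big\vert\nu\big(F_n(\eta)F_m(\alpha)z\big)\big\vert\le w\Vert z\Vert.\qedhere\]
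\end{proof}

\begin{prop}\label{prop:nol1}
For every admissible family, the space $X$ does not contain $\ell_1(\omega_1)$.
\end{prop}
\begin{proof}
Suppose that some family in $X$ is equivalent to the basis of $\ell_1(\omega_1)$. After a small perturbation, its members are finitely supported and have rational coordinates. Uncountably many of them have supports forming a $\Delta$-system and agree on the root. Taking differences of disjoint pairs and thinning out, we get a family $(u_\xi)_{\xi<\omega_1}$ in $c_{00}(\omega_1)$, again equivalent to that basis, with $u_\xi<u_\zeta$ for $\xi<\zeta$.

We now use the blocking argument of James \cite{James}. Let $\theta_\gamma>0$ be the infimum of the norms of the finite sums $\sum_{\xi\ge\gamma}a_\xi u_\xi$ with $\sum\vert a_\xi\vert=1$. It is nondecreasing in $\gamma<\omega_1$, so it has a constant value $\theta$ from some $\gamma_0$ on. Choose such sums $y_0<y_1<\cdots<y_\omega$, with indices beyond $\gamma_0$, all of norm at most $\frac54\theta$.

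Let $U$ be given by Lemma~\ref{lem:singular} for $s=\supp y_\omega$. The closed span of $\{y_i:i<\omega\}$ is isomorphic to $\ell_1$, so $U$ is not bounded below on it. Hence there is a finite sum $z=\sum_{i<\omega}b_iy_i$ with $\sum\vert b_i\vert=1$ and $\Vert Uz\Vert\le w\Vert z\Vert$. Then $\Vert z\Vert\le\frac54\theta$ and $p_s(z)\le2w\Vert z\Vert$, and Lemma~\ref{lem:estimate} yields the contradiction:
\[2\theta\le\Vert z+y_\omega\Vert\le(1+4w)\tfrac54\theta=\tfrac{15}8\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
By Proposition~\ref{prop:nol1}, it suffices to find an admissible family for which $\Ext(X,c_0)=0$.

Recall that $\diamondsuit^+$ provides countable families of subsets of each $\delta<\omega_1$ such that, for every $B\subset\omega_1$, there is a club $C$ for which $B\cap\delta$ and $C\cap\delta$ belong to the $\delta$-th family whenever $\delta\in C$. It holds under $V=L$ (see \cite{Kunen}). By a {\em $\delta$-array\/} we mean a sequence $t=(t_i)_{i\in\omega}$ of functions $\delta\to\Q$, and $t\vert\gamma$ denotes the array of their restrictions to $\gamma$. Coding arrays by subsets of $\omega_1$, we obtain countable sets $\mathcal D_\delta$ with the following property: for every $\omega_1$-array $t$ there is a club $C$ with $0\in C$ and:
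\begin{equation}\label{eq:guess}
(t\vert\delta,\,C\cap\delta)\in\mathcal D_\delta,\quad\text{for all $\delta\in C$}.
\end{equation}
We may assume that each element of $\mathcal D_\delta$ is a pair $(t,c)$, where $t$ is a $\delta$-array, $c\subset\delta$, and $c\cup\{\delta\}$ is closed and contains $0$. Fix a well-ordering of the set of all $\delta$-arrays, $\delta<\omega_1$.

\smallskip
{\em Construction of the family.} Let $\delta<\omega_1$ and assume that $\mathcal G(\eta,n)$ has been defined for $\eta<\delta$, so that the norms $\Vert\cdot\Vert_\gamma$ are known for $\gamma\le\delta$. Given a $\delta$-array $t$ and $\gamma\le\delta$, a {\em correction of $t$ on $\gamma$\/} is a $\gamma$-array $\nu$ such that $\Vert\nu_i\Vert^*_\gamma\le1$ for all $i$ and, for each $\alpha<\gamma$, we have $\nu_i(\alpha)=t_i(\alpha)$ for almost all $i$.

For $(t,c)\in\mathcal D_\delta$, we try to define corrections $\nu^\gamma$ of $t$ on $\gamma$, by recursion on $\gamma\in c\cup\{\delta\}$. We start with the unique $0$-array. At a successor point of $c\cup\{\delta\}$, we take the least correction that extends the previous one. At a limit point, we take the union. If this produces a correction at every step, we call $\nu^\delta$ the {\em canonical correction\/} of $(t,c)$.

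Let $\nu^{(0)},\nu^{(1)},\ldots$ be a list, possibly finite or empty, of the canonical corrections $\nu$ of pairs in $\mathcal D_\delta$ such that:
\begin{equation}\label{eq:small}
\limsup_i\Vert F\nu_i\Vert^*_\delta<w,\quad\text{for all $F\in\mathcal F$}.
\end{equation}
By \eqref{eq:small}, for each $k$ there are $i_k$ and a sequence $n_k(i)\to\infty$ such that $\Vert F_{n_k(i)}(\delta)\nu^{(k)}_i\Vert^*_\delta\le w$ for $i\ge i_k$. Set:
\[\mathcal G(\delta,n)=\big\{\nu_i^{(k)}:k\le n,\ i\ge i_k,\ n_k(i)=n\big\}.\]
These sets are finite and satisfy \eqref{eq:admissible}. Their members take values in $[-1,1]$, since the unit vectors have norm one. Moreover, for each $k$ we have $\nu_i^{(k)}\in\mathcal G\big(\delta,n_k(i)\big)$ for almost all $i$.

\smallskip
{\em Existence of liftings.} Let $T:X\to\ell_\infty/c_0$ satisfy $\Vert T\Vert<w$. Choose an $\omega_1$-array $t$ such that $(t_i(\alpha))_i$ represents the image under $T$ of the $\alpha$-th unit vector. By \eqref{eq:limsup} and (N2):
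\begin{equation}\label{eq:tsmall}
\limsup_i\Vert Ft_i\Vert_{X^*}<w,\quad\text{for all $F\in\mathcal F$}.
\end{equation}
Take $C$ as in \eqref{eq:guess}. We show by induction on $\delta\in C$ that $(t\vert\delta,C\cap\delta)$ has a canonical correction. The recursions for these pairs are initial parts of one another. Limit points cause no difficulty, by Lemma~\ref{lem:formula}.

So let $\delta<\delta'$ be consecutive in $C$ and let $\nu$ be the canonical correction at $\delta$. We need only find some correction of $t\vert\delta'$ on $\delta'$ that extends $\nu$. For $F\in\mathcal F$ we have $F\nu_i=(F\cap\delta)t_i$ for almost all $i$, so \eqref{eq:tsmall} implies \eqref{eq:small}. Thus $\nu$ was listed at stage $\delta$, and there is a sequence $n(i)\to\infty$ with $\nu_i\in\mathcal G\big(\delta,n(i)\big)$ for almost all $i$. Using \eqref{eq:tsmall} again, choose $l(i)\le n(i)$ tending to infinity so slowly that, for almost all $i$:
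\begin{equation}\label{eq:three}
\nu_i\in\mathcal G\big(\delta,n(i)\big),\qquad\delta\in F_{n(i)}(\delta'),\qquad\Vert F_{l(i)}(\delta')t_i\Vert_{X^*}\le w.
\end{equation}
For the indices $i$ satisfying \eqref{eq:three}, set:
\[\nu_i'=\nu_i+\big(F_{l(i)}(\delta')\cap[\delta,\delta')\big)t_i,\]
and for the others let $\nu_i'$ be $\nu_i$ extended by zero. For each $\alpha<\delta'$, we have $\nu'_i(\alpha)=t_i(\alpha)$ for almost all $i$. Extension by zero preserves the norm. If $i$ satisfies \eqref{eq:three}, $x\in c_{00}(\delta')$ and $u=(F_{n(i)}(\delta')\setminus\delta)x$, then (N3) gives:
\[\vert\nu_i'(x)\vert=\big\vert\nu_i(x)+t_i\big(F_{l(i)}(\delta')u\big)\big\vert\le\vert\nu_i(x)\vert+w\Vert u\Vert\le\Vert x\Vert.\]
So $\nu'$ is a correction, and the induction is complete.

The union of the canonical corrections along $C$ is a sequence in $B_{X^*}$ that lifts $T$ on each unit vector, and hence on $X$.
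\end{proof}

\begin{rem}
In Theorem~\ref{thm:main}, CH in the ground model is used only through Lemma~\ref{lem:pointcountable}. Item (c) follows from $\Abs$ alone, and items (a) and (b) follow from $\Abs$ and the conclusion of that lemma. For a space of density $\omega_1$ this conclusion holds in ZFC: write the space as an increasing union of separable closed subspaces $X_\alpha$, $\alpha<\omega_1$, and choose $\mu_\alpha$ of norm one vanishing on $X_\alpha$. Hence, for spaces of density $\omega_1$, all of Theorem~\ref{thm:main} holds after adding at least $\aleph_2$ Cohen reals to any model of ZFC.
\end{rem}

\end{document}
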